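\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Deforming folded hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Biquard proved that folded hyperk\"ahler metrics have unobstructed
deformations, and related these to holomorphic symplectic deformations with a
free boundary.

We give a short proof, by fixing one of the K\"ahler forms and working across
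the fold in ordinary Sobolev spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\omega_1,\omega_2,\omega_3$ be closed 2-forms on a four-manifold $M$,
such that
\begin{equation}\label{eq:hk}
  \omega_a\wedge\omega_b=\delta_{ab}\,v
\end{equation}
for some 4-form $v$. Wherever $v\neq0$ they determine a hyperk\"ahler metric
$g$, positive or negative definite, with $\omega_a=g(J_a\cdot,\cdot)$ and
$J_1J_2=J_3$. The form $\omega^c=\omega_2+\ii\omega_3$ is holomorphic
symplectic for $J_1$.

The study of $SL(\infty,\R)$ Higgs bundles led N.~Hitchin \cite{Hit15} to let
$v$ vanish. Suppose that $M$ is closed and connected, and is the union of two
domains $M_0$, $M_1$ exchanged by an involution $\iota$ which fixes their
common boundary $i:X\hookrightarrow M$ pointwise. Call a tensor \emph{even} or
\emph{odd} according to its behaviour under $\iota^*$. The triple
$\omega=(\omega_a)$ is a \emph{folded hyperk\"ahler metric} if
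\begin{itemize}
\item $v$ vanishes exactly on $X$, and transversally;
\item $\omega_1$ is odd, while $\omega_2$ and $\omega_3$ are even;
\item the kernels of $i^*\omega_2$ and $i^*\omega_3$ are lines which span a
  contact distribution $H$.
\end{itemize}
The quotient $M_s=M/\iota$ is then holomorphic symplectic up to its boundary.
In the basic example, $M_s$ is the unit disc bundle in the cotangent bundle of
a closed hyperbolic surface $\Sigma$.

Hitchin's paper contains a finite-dimensional family of examples, and a local
existence theorem near the fold based on an idea of O.~Biquard. Biquard
\cite{Biq19} then developed the global deformation theory. Related metrics
occur in supergravity \cite{NR16}, and the deformation problem for a
nondegenerate boundary is treated by Fine, Lotay and Singer \cite{FLS17}.

As in \cite[\S2]{Biq19}, deformations keep the cohomology classes fixed. An
\emph{infinitesimal deformation of $\omega$} is thus a triple of exact forms
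$\dot\omega_a$, with the same parities as the $\omega_a$, such that
\begin{equation}\label{eq:lin}
  \dot\omega_a\wedge\omega_b+\omega_a\wedge\dot\omega_b=\delta_{ab}\,\dot v
\end{equation}
for some 4-form $\dot v$. An \emph{infinitesimal deformation of $M_s$} is an
exact complex 2-form $\sigma$ on $M_s$ such that $\sigma\wedge\omega^c=0$.
Unless otherwise stated, all objects are $C^\infty$. Our purpose is to give a
simpler proof of Biquard's main theorem \cite[Th\'eor\`eme~1]{Biq19}.

\begin{theo}\label{th:main}
Let $\omega$ be a folded hyperk\"ahler metric on $M$.
\begin{enumerate}
\item Every infinitesimal deformation of $\omega$ is tangent to a smooth path
  of folded hyperk\"ahler metrics with the same cohomology classes.
\item For every infinitesimal deformation $\sigma$ of $M_s$ there is a vector
  field $\xi$ on $M_s$, not necessarily tangent to the boundary, such that
  \[
    \dot\omega_1=0,\qquad
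    \dot\omega_2+\ii\dot\omega_3=\sigma+\cL_\xi\omega^c
  \]
  is an infinitesimal deformation of $\omega$.
\end{enumerate}
\end{theo}

The triples that we construct are $C^\infty$ across the fold. We also obtain a
Hilbert manifold of solutions of finite regularity (Theorem~\ref{th:hilbert}),
for norms different from those of \cite{Biq19}. The second theorem of that
paper, on the Hitchin component, is a separate result and is not considered
here.

The original proof takes place on $M_0$ and varies all three forms. It inverts
the linearized equation by a mixture of Dirichlet and Neumann problems, and
then removes a pole by means of a singular vector field. The analysis uses a
normal form at the fold, weighted spaces with boundary expansions in
Folland--Stein spaces, extension operators for these, and a parametrix
modelled on the Heisenberg group. Three observations allow us to do without
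all of this.
\begin{itemize}
\item Although $\omega_1$ degenerates, Moser's argument \cite{Mos65} applies
  to it. So $\omega_1$ can be kept fixed, and with it $v$ and $H$.
\item If $f$ is an odd function, then $df\circ J_2$ and $df\circ J_3$ have no
  pole, for reasons of parity. Once $\omega_1$ is fixed, these forms suffice
  to invert the linearized equation. There is no boundary condition to check
  and no correction to make.
\item On the closed manifold $M$, the nonlinear term has the shape $uu'/x$,
  where $x$ is an equation of $X$ and $u,u'$ vanish on $X$. By Hardy's
  inequality, this product loses no derivative in ordinary Sobolev spaces.
\end{itemize}

From \cite{Biq19} we retain the formulation by triples (see also
\cite{Don06}), the reduction of the linearized problem to the scalar
Laplacian, and the vector fields adapted to the fold. It is also remarked
there that parity accounts for the choice of boundary conditions. The
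nonlinear equation is handled by Kuranishi's method \cite{Kur65}. The linear
estimates belong to the classical theory of sums of squares
\cite{Hor67,Koh73,RS76}, but in our situation they have short proofs, which we
include.

Sections \ref{sec:fold} and \ref{sec:space} describe the geometry and reduce
the first part of Theorem~\ref{th:main} to a quadratic equation. Norms are
chosen in Section~\ref{sec:norms}, and the equation is solved in
Section~\ref{sec:solve}. The second part of the theorem is proved in
Section~\ref{sec:inf}. The analysis of the Laplacian is postponed to
Section~\ref{sec:analysis}.

\section{The geometry along the fold}\label{sec:fold}

Choose an odd function $x$ vanishing exactly on $X$, which is the first
coordinate of a collar $(-1,1)\times X$ where $\iota(x,m)=(-x,m)$. A smooth
even function of $x$ is a smooth function of $x^2$ \cite{Whi43}, so the smooth
forms on $M_s$ are the smooth even forms on $M$.

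As in \cite[\S5]{Hit15}, the oddness of $\omega_1$ lets us write, in the
collar,
\begin{equation}\label{eq:omega1}
  \omega_1=dx\wedge\lambda+x\kappa,\qquad
  v=2x\,dx\wedge\lambda\wedge\kappa,
\end{equation}
where $\lambda$ and $\kappa$ are forms on $X$ depending evenly on $x$. The
hypothesis on $v$ says that $\lambda\wedge\kappa$ has no zero. Hence $v$ is a
volume form on $M_s$, and
\[
  \mu=\frac{v}{2x}
\]
is an odd volume form on $M$. We orient $M$ by $\mu$. The resulting measure is
$\iota$-invariant, and is used for all means, $L^2$ norms and adjoints.

Call a 2-form \emph{admissible} if it is divisible by $\lambda$ at each point
of $X$. The form $\omega_1$ is admissible. So is every even form $\gamma$ with
$\gamma\wedge\omega_1=0$: along $X$, parity gives $\partial_x\hook\gamma=0$,
so $dx\wedge\lambda\wedge\gamma=0$ implies $\lambda\wedge\gamma=0$. In
particular $\omega_2$ and $\omega_3$ are admissible, and $H$ is the kernel of
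$\lambda_0=\lambda|_{x=0}$.

Let $\cD$ be the module of vector fields $V$ on $M$ such that $\lambda(V)=0$
along $X$. If $(Y_1,Y_2,Y_3)$ is a local frame of $TX$ with $Y_2,Y_3\in H$,
then $\cD$ has the local basis
\begin{equation}\label{eq:frame}
  \partial_x,\quad xY_1,\quad Y_2,\quad Y_3.
\end{equation}
So $\cD$ is the space of sections of a vector bundle $E$, equal to $TM$ away
from $X$. If $\gamma$ is admissible, then $\gamma/x$ is a smooth section of
$\Lambda^2E^*$. Moreover $\mu/x$ is a smooth section of $\Lambda^4E^*$ without
zeros.

\begin{lemm}\label{lem:E}
The $J_a$ extend to smooth endomorphisms of $E$, and $h=g/x$ extends to a
smooth definite metric on $E$. The tensors $h,J_1$ are even, and $J_2,J_3$ are
odd.
\end{lemm}

\begin{proof}
On every fibre of $E$, the forms $\omega_a/x$ satisfy \eqref{eq:hk} with the
nonzero 4-form $2\mu/x$. They therefore determine a definite metric and a
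quaternionic structure. Smoothness and parities follow from
\[
  \omega_3=\omega_1(J_2\cdot,\cdot),\quad
  \omega_2=-\omega_1(J_3\cdot,\cdot),\quad
  J_1=J_2J_3,\quad
  h=x^{-1}\omega_1(\cdot,J_1\cdot).\qedhere
\]
\end{proof}

We choose the sign of $x$ so that $h>0$. Multiply local orthonormal frames of
$E$ by cut-off functions whose squares add up to $1$. This gives
$D_1,\dots,D_n\in\cD$ such that $V=\sum h(V,D_j)D_j$ for all $V\in\cD$. The
$h$-gradient of a function is $\nabla^hf=\sum(D_jf)D_j=x\nabla^gf$, and we set
\begin{equation}\label{eq:L}
  Lf=-\dive_\mu\nabla^hf=\sum_jD_j^*D_jf .
\end{equation}
This operator is $x$ times the Laplacian of $g$. It has smooth coefficients on
$M$ and commutes with $\iota^*$.

Write $d^c_af=-df\circ J_a=\nabla^gf\hook\omega_a$. Both parts of
Theorem~\ref{th:main} rest on the following lemma.

\begin{lemm}\label{lem:key}
For every function $f$ we have, away from $X$,
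\begin{equation}\label{eq:key}
  dd^c_bf\wedge\omega_a=-\delta_{ab}\,(Lf)\,\mu .
\end{equation}
If $f$ is even and $b=1$, or if $f$ is odd and $b\in\{2,3\}$, then $d^c_bf$ is
a smooth even 1-form on $M$.
\end{lemm}

\begin{proof}
We have $d^c_af\wedge\omega_a=\frac12\nabla^gf\hook v=\nabla^hf\hook\mu$, and
differentiation gives \eqref{eq:key} for $a=b$. The form $df+\ii d^c_1f$ has
type $(1,0)$ for $J_1$, so $(df+\ii d^c_1f)\wedge\omega^c=0$. Differentiation
gives $dd^c_1f\wedge\omega_2=dd^c_1f\wedge\omega_3=0$. The other cases follow
by cyclic permutation.

Under the parity assumption, Lemma~\ref{lem:E} shows that $\alpha=d^c_bf$ is a
smooth even section of $E^*$. In view of \eqref{eq:frame}, only $\alpha(Y_1)$
could be singular. But the smooth function $\alpha(xY_1)$ is odd, hence
divisible by $x$.
\end{proof}

The next statement is proved in Section~\ref{sec:analysis}.

\begin{prop}\label{prop:green}
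For every smooth function $u$ of mean zero, there is a unique smooth function
$Gu$ of mean zero such that $LGu=u$.
\end{prop}

By uniqueness, $G$ preserves parity. Note that odd functions always have mean
zero.

\section{The space of metrics with a fixed K\"ahler form}\label{sec:space}

\begin{lemm}\label{lem:moser}
If $\alpha$ is a 1-form on $M$ or on $M_0$ with $i^*\alpha=0$, there is a
unique smooth vector field $\xi$ such that $\xi\hook\omega_1=\alpha$. It is
tangent to $X$.
\end{lemm}

\begin{proof}
Only the collar needs attention. There we write $\alpha=a\,dx+x\alpha'$ and
look for $\xi=xs\,\partial_x+\xi'$, where $\alpha'$ and $\xi'$ are a 1-form
and a vector field on $X$ depending on $x$. By \eqref{eq:omega1}, the equation
is equivalent to
\[
  (s\,\partial_x+\xi')\hook(dx\wedge\lambda+\kappa)=a\,dx+\alpha',
\]
and $dx\wedge\lambda+\kappa$ is nondegenerate.
\end{proof}

Let $\dot\omega$ be an infinitesimal deformation. By averaging,
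$\dot\omega_1=d\alpha$ with $\alpha$ odd. The lemma gives an $\iota$-invariant
field $\xi$ with $\cL_\xi\omega_1=\dot\omega_1$. Its flow $\varphi_t$ takes
folded hyperk\"ahler metrics to folded hyperk\"ahler metrics in the same
classes. If a path $\omega(t)$ is tangent to $\dot\omega-\cL_\xi\omega$, then
$\varphi_t^*\omega(t)$ is tangent to $\dot\omega$. In proving
Theorem~\ref{th:main}(1) we may therefore assume $\dot\omega_1=0$, and then
$\dot v=0$.

In the rest of this section, $a,b\in\{2,3\}$. Let $\cZ$ be the space of pairs
$\gamma=(\gamma_2,\gamma_3)$ of exact even 2-forms such that
$\gamma_a\wedge\omega_1=0$. These forms are admissible. Put
\[
  \ell(\gamma)_{ab}=\gamma_a\wedge\omega_b+\omega_a\wedge\gamma_b,\qquad
  P(\gamma)_{ab}=\ell(\gamma)_{ab}+\gamma_a\wedge\gamma_b .
\]
The infinitesimal deformations with $\dot\omega_1=0$ are the elements of
$\ker\ell\subset\cZ$. The triple
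$(\omega_1,\omega_2+\gamma_2,\omega_3+\gamma_3)$ satisfies \eqref{eq:hk} if
and only if $P(\gamma)=0$. If moreover $\gamma$ is $C^0$-small, this triple is
a folded hyperk\"ahler metric. Indeed $v$ and the parities have not changed,
and the two forms $i^*(\omega_a+\gamma_a)$ are pointwise independent and
divisible by $\lambda_0$, so their kernels span $H$.

Lemma~\ref{lem:key} provides a right inverse of $\ell$. For a symmetric
$2\times2$ matrix $u$ of odd functions, set
\begin{equation}\label{eq:R}
  (Ru)_a=-\frac12\sum_{b=2,3}dd^c_b\,Gu_{ab}.
\end{equation}
Then $Ru\in\cZ$ and $\ell(Ru)=u\mu$. The quotient of an even 4-form by $\mu$
is an odd function, so we can define a symmetric bilinear map
$N:\cZ\times\cZ\to\cZ$ by
\[
  N(\gamma,\gamma')
  =R\Big(\frac{\gamma_a\wedge\gamma'_b+\gamma'_a\wedge\gamma_b}{2\mu}\Big).
\]
We obtain
\begin{equation}\label{eq:kur}
  P(\gamma)=\ell\big(\gamma+N(\gamma,\gamma)\big).
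\end{equation}
To integrate $\eta\in\ker\ell$, it is thus enough to solve
\begin{equation}\label{eq:fix}
  \gamma+N(\gamma,\gamma)=t\eta .
\end{equation}

\section{Function spaces}\label{sec:norms}

Cover $M$ by finitely many charts, each of which is either disjoint from $X$,
or of the form $(-1,1)\times U$ in the collar with $x$ as first coordinate. In
each chart choose a compactly supported function $\chi\geq0$, so that the
$\chi$ have no common zero. In the collar charts, take $\chi$ to be a
nonincreasing function of $|x|$. We write $\|\cdot\|$ for the $L^2$ norm, and
use the ordinary Sobolev norms
\[
  \|u\|_k^2=\sum_\chi\sum_{|I|\leq k}\|\chi\,\partial^Iu\|^2 .
\]
To obtain $C^\infty$ solutions we keep track of constants:
\emph{$C$ is independent of $k$, whereas $C_k$ may depend on $k$}. Both may
change from line to line. For example, if $c$ is a fixed smooth function,
Leibniz's rule gives
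\begin{equation}\label{eq:mult}
  \|cu\|_k\leq C\|u\|_k+C_k\|u\|_{k-1}.
\end{equation}
Let $T\in\cD$ be equal to $\partial_x$ on the supports of the collar cut-offs.

\begin{lemm}\label{lem:hardy}
Let $u,u'$ be smooth functions vanishing on $X$. Then
\begin{equation}\label{eq:hardy}
  \|u/x\|_k\leq C\|Tu\|_k+C_k\|u\|_k\leq C_k\|u\|_{k+1},
\end{equation}
and, for $k\geq10$,
\begin{equation}\label{eq:prod}
  \|uu'/x\|_k\leq C\big(\|u\|_4\|u'\|_k+\|u\|_k\|u'\|_4\big)
  +C_k\|u\|_{k-1}\|u'\|_{k-1}.
\end{equation}
\end{lemm}

\begin{proof}
The charts disjoint from $X$ contribute at most $C_k\|u\|_k$ to $\|u/x\|_k$.
In a collar chart, $(u/x)(x,m)=\int_0^1(\partial_xu)(sx,m)\,ds$. By the
monotonicity of $\chi$,
\[
  |\chi\,\partial^I(u/x)|(x,m)\leq\int_0^1|\chi\,\partial^ITu|(sx,m)\,ds .
\]
Take $L^2$ norms. Since $\int_0^1s^{-1/2}ds=2$, we get \eqref{eq:hardy}.

Now write $u=xp$ and $u'=xq$, so that $uu'/x=xpq$, and let $|I|\leq k$. By
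Leibniz's rule, $\partial^I(xpq)$ is the sum of
$p\,\partial^Iu'+q\,\partial^Iu$ and a linear combination of terms
\[
  (\partial^{I-K-K'}x)\,\partial^Kp\;\partial^{K'}q,
\]
in which $K,K'$ are either both zero or both nonzero. Sobolev's embedding and
\eqref{eq:hardy} give $\sup|p|\leq C\|u\|_4$ and $\sup|q|\leq C\|u'\|_4$,
which accounts for the first part of \eqref{eq:prod}.

In a remaining term, suppose by symmetry that $|K'|\leq|K|$. Then
$|K'|+3\leq k-2$, so on the support of $\chi$ we have
$|\partial^{K'}q|\leq C_k\|q\|_{k-2}\leq C_k\|u'\|_{k-1}$. If $|K|\leq k-2$,
then $\|\chi\,\partial^Kp\|\leq C_k\|u\|_{k-1}$ by \eqref{eq:hardy}. Otherwise
$|K|=k-1$, $|K'|=1$, and the factor $x$ is not differentiated. As
$x\,\partial^Kp-\partial^Ku$ involves at most $k-2$ derivatives of $p$, we
then have $\|\chi\,x\,\partial^Kp\|\leq C_k\|u\|_{k-1}$.
\end{proof}

Lower order terms will be measured in fractional Sobolev norms. Let
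$\Delta\geq0$ be the Laplacian of an auxiliary Riemannian metric on $M$ with
volume form $\mu$. Put $\Lambda=(1+\Delta)^{1/2}$ and $|u|_s=\|\Lambda^su\|$.
For each integer $k\geq0$, the norms $|\cdot|_k$ and $\|\cdot\|_k$ are
equivalent. The following estimates are proved in Section~\ref{sec:analysis}.

\begin{prop}\label{prop:est}
Fix $V,W\in\cD$. For $k\geq1$ and $u$ of mean zero,
\[
  \|WGu\|_k\leq C_k|u|_{k-1/2},\qquad
  \|VWGu\|_k\leq C\|u\|_k+C_k|u|_{k-1/2}.
\]
\end{prop}

We measure an admissible form as a section of $\Lambda^2E^*$:
\[
  \|\gamma\|_k^2=\sum_{j,l}\|\gamma(D_j,D_l)\|_k^2 .
\]
By \eqref{eq:frame} and \eqref{eq:hardy}, this norm controls the usual
$H^{k-1}$ norm of $\gamma$, and it is controlled by the usual $H^k$ norm. So
these norms define the $C^\infty$ topology on $\cZ$. Let $\cZ^k$ be the
Hilbert completion of $\cZ$ for $\|\cdot\|_k$.

\begin{theo}\label{th:hilbert}
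For $k\geq10$, the set $P^{-1}(0)\subset\cZ^k$ is near $0$ a Hilbert
submanifold, with tangent space $\ker\ell$ at $0$. For every $\eta\in\cZ$,
equation \eqref{eq:fix} has, for small $t$, a solution
$\gamma(t)=t\eta+O(t^2)$ in $\cZ$ which is analytic in $t$.
\end{theo}

By Section~\ref{sec:space}, this implies the first part of
Theorem~\ref{th:main}.

\section{Solution of the nonlinear equation}\label{sec:solve}

\begin{lemm}\label{lem:N}
For $k\geq10$ and $\gamma,\gamma'\in\cZ$,
\begin{equation}\label{eq:N}
  \|N(\gamma,\gamma')\|_k\leq
  C\big(\|\gamma\|_4\|\gamma'\|_k+\|\gamma\|_k\|\gamma'\|_4\big)
  +C_k\|\gamma\|_{k-1}\|\gamma'\|_{k-1}.
\end{equation}
\end{lemm}

\begin{proof}
Let $u$ be an odd function, $f=Gu$, and $\alpha=d^c_bf$ with $b\in\{2,3\}$.
For $V,W\in\cD$, the field $U=x[V,W]$ belongs to $\cD$, and
\[
  d\alpha(V,W)=-V(J_bW)f+W(J_bV)f+\frac{(J_bU)f}{x}.
\]
The numerator $(J_bU)f=-x\,\alpha([V,W])$ vanishes on $X$, because $\alpha$ is
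smooth. Since $J_b$ preserves $\cD$, inequality \eqref{eq:hardy} and
Proposition~\ref{prop:est} give
$\|d\alpha\|_k\leq C\|u\|_k+C_k|u|_{k-1/2}$. By interpolation, the last term
is at most $\|u\|_k+C_k\|u\|$. Hence the operator \eqref{eq:R} satisfies
\begin{equation}\label{eq:Rest}
  \|Ru\|_k\leq C\|u\|_k+C_k\|u\|.
\end{equation}

Now take $u=\gamma_a\wedge\gamma'_b/\mu$. Since $\mu/x$ trivializes
$\Lambda^4E^*$, the function $u$ is a combination, with fixed smooth
coefficients, of the functions
\[
  \gamma_a(D_j,D_l)\,\gamma'_b(D_{j'},D_{l'})\big/x .
\]
Both factors in the numerator vanish on $X$, by admissibility. So
\eqref{eq:mult} and \eqref{eq:prod} bound $\|u\|_k$ by the right-hand side of
\eqref{eq:N}. Also $\|u\|\leq C\|\gamma\|_4\|\gamma'\|_4$, and we conclude by
\eqref{eq:Rest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hilbert}]
By the lemma, $N$ extends to a bounded bilinear map on $\cZ^k$. So
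$\gamma\mapsto\gamma+N(\gamma,\gamma)$ is a local diffeomorphism of $\cZ^k$,
tangent to the identity at $0$. By \eqref{eq:kur}, it identifies $P^{-1}(0)$
near $0$ with the closed subspace $\ker\ell$. This proves the first assertion.

For the second, we allow complex $t$ and complex forms, for which \eqref{eq:N}
still holds. Choose $r>0$ such that $4Cr\leq1$, with $C$ as in \eqref{eq:N},
and such that the norm of $N$ on $\cZ^{10}$ is at most $1/(4r)$. If
$\|t\eta\|_{10}\leq r/2$, the map $\gamma\mapsto t\eta-N(\gamma,\gamma)$ is a
contraction of ratio $\frac12$ of the closed ball of radius $r$ in $\cZ^{10}$.
Its iterates $\gamma^{(j)}$, starting from $\gamma^{(0)}=0$, converge in
$\cZ^{10}$ uniformly in $t$. They are polynomials in $t$ with coefficients in
$\cZ$, equal to $t\eta$ modulo $t^2$ for $j\geq1$. For $k>10$,
\[
  \|\gamma^{(j+1)}\|_k\leq\|t\eta\|_k+\tfrac12\|\gamma^{(j)}\|_k
  +C_k\|\gamma^{(j)}\|_{k-1}^2 .
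\]
By induction on $k$, the sequence is bounded in every norm, uniformly in $t$.
By interpolation it converges in every norm, uniformly in $t$. The limit
$\gamma(t)$ is therefore smooth on $M$ and holomorphic in $t$. It solves
\eqref{eq:fix}, is real for real $t$, and equals $t\eta+O(t^2)$.
\end{proof}

\section{Infinitesimal deformations}\label{sec:inf}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Regard $\sigma$ as an exact even form on $M$. The function
$\sigma\wedge\omega_1/\mu$ is even, and has mean zero by Stokes' formula. The
function $\sigma\wedge\omega_2/\mu$ is odd. Set
\begin{gather*}
  f_1=G(\sigma\wedge\omega_1/\mu),\qquad f_2=G(\sigma\wedge\omega_2/\mu),\\
  \beta=(d^c_1f_1-\ii\,df_1)+(d^c_2f_2+\ii\,d^c_3f_2).
\end{gather*}
By Lemma~\ref{lem:key}, $\beta$ is smooth and even, so it is a smooth form on
$M_s$. The hypothesis $\sigma\wedge\omega^c=0$ reads
$\sigma\wedge\omega_3=\ii\,\sigma\wedge\omega_2$, so \eqref{eq:key} gives
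\[
  (\sigma+d\beta)\wedge\omega_a=0\qquad(a=1,2,3).
\]
Thus $\dot\omega_1=0$, $\dot\omega_2+\ii\dot\omega_3=\sigma+d\beta$ is a
solution of \eqref{eq:lin}.

As $\omega_2$ is symplectic on $M_s$ up to the boundary, there is a smooth
real vector field $\xi$ on $M_s$ with $\xi\hook\omega_2=\re\beta$. The
quaternion relations give $\beta\circ J_1=\ii\beta$. So $\beta$ and
$\xi\hook\omega^c$ are $(1,0)$-forms with the same real part. They are
therefore equal, and $d\beta=\cL_\xi\omega^c$.
\end{proof}

\begin{rema}
The computations in \cite{Biq19} are made on $M_0$, without imposing parity.
This gives no further smooth infinitesimal deformations, up to vector fields
tangent to $X$. We include the argument for comparison; it is not used
elsewhere.

Let $\dot\omega_a=d\alpha_a$ solve \eqref{eq:lin} on $M_0$, with
$i^*\alpha_1=0$. By Lemma~\ref{lem:moser} we can arrange that
$\dot\omega_1=0$. All products $\dot\omega_b\wedge\omega_a$ then vanish,
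except $\dot\omega_2\wedge\omega_3=-\dot\omega_3\wedge\omega_2=u\mu$. The
coefficient of $\partial_x^2$ in $L$ has no zero. So a recursion on Taylor
coefficients and Borel's lemma give a function $f$, zero on $X$, such that
$Lf-u$ vanishes to infinite order on $X$. Lemma~\ref{lem:moser} gives $\xi$
with $\xi\hook\omega_1=df$, and $\cL_\xi\omega=(0,dd^c_3f,-dd^c_2f)$. After
adding this triple, all the $\dot\omega_b\wedge\omega_a$ vanish to infinite
order on $X$.

For $b=2,3$, let $dx\wedge e+\tau$ be the odd part of the Taylor series of
$\dot\omega_b$ along $X$. It is closed, and its product with each $\omega_a$
is zero. In particular $\tau|_{x=0}=0$ and $\partial_x\tau=d_Xe$. Suppose
$e=x^je_j+O(x^{j+1})$, so that $\tau=x^{j+1}de_j/(j+1)+O(x^{j+2})$. The
products with $\omega_2$ and $\omega_3$ show that $e_j$ vanishes on $H$, say
$e_j=c\lambda_0$. Since $d\omega_1=0$ gives $\kappa|_{x=0}=d\lambda_0$, the
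product with $\omega_1$ yields
$(1+\frac1{j+1})\,c\,\lambda_0\wedge d\lambda_0=0$. So $c=0$, and by induction
the odd part vanishes. Hence $\dot\omega_b$ extends to a smooth closed even
form on $M$. This form is exact, because the even part of $H^2(M,\R)$
restricts isomorphically to $H^2(M_0,\R)$.
\end{rema}

\section{Analysis}\label{sec:analysis}

It remains to prove Propositions \ref{prop:green} and \ref{prop:est}. We use
Kohn's commutator method \cite{Koh73} and elliptic regularization \cite{KN65}.
Apart from elliptic theory on a closed manifold, we need three basic facts on
scalar pseudodifferential operators \cite{Shu01}: $\Lambda^s$ has order $s$;
an operator of order $m$ is bounded from $H^{s+m}$ to $H^s$; and the
commutator of operators of orders $m$ and $m'$ has order $m+m'-1$.

In this section $f$ is a smooth real function, $s\geq0$, and
$|Df|_s^2=\sum_j|D_jf|_s^2$. The constants implied by $\lesssim$ may depend on
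$s$.

\subsection{The subelliptic estimate}

Let $V,W\in\cD$. The operator $A=\Lambda^{2s-1}[V,W]$ has order $2s$. So do
$V^*A+AV$ and $W^*A+AW$, since $V^*+V$ and $W^*+W$ have order zero. Hence
\[
  \big|[V,W]f\big|_{s-1/2}^2
  =\langle Wf,V^*Af\rangle-\langle Vf,W^*Af\rangle
  \lesssim\big(|Df|_s+|f|_s\big)^2 .
\]
Because $[\partial_x,xY_1]=Y_1$, finitely many elements of $\cD$ together with
their brackets span $TM$. Therefore
\begin{equation}\label{eq:half}
  |f|_{s+1/2}\lesssim|Df|_s+|f|_s .
\end{equation}

For $\varepsilon\geq0$, put $L_\varepsilon=L+\varepsilon\Delta$. Since
$\langle\Delta f,\Lambda^{2s}f\rangle\geq0$, formula \eqref{eq:L} gives
\[
  \langle L_\varepsilon f,\Lambda^{2s}f\rangle\geq
  |Df|_s^2+\sum_j\langle D_jf,[D_j,\Lambda^{2s}]f\rangle .
\]
The sum is $O(|Df|_s|f|_s)$, so
$|Df|_s^2\lesssim|L_\varepsilon f|_{s-1/2}|f|_{s+1/2}+|f|_s^2$. Combine this
with \eqref{eq:half}, and interpolate $|f|_s$ between $|f|_{s+1/2}$ and
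$\|f\|$. We obtain, uniformly in $\varepsilon$,
\begin{equation}\label{eq:sub}
  |f|_{s+1/2}+|Df|_s\lesssim|L_\varepsilon f|_{s-1/2}+\|f\| .
\end{equation}

\subsection{The Green operator}

A distribution killed by all the $D_j$ is killed by $\cD$ and by its brackets,
so it is constant. By \eqref{eq:half} and the compactness of
$H^{1/2}\subset L^2$, it follows that $\|f\|\lesssim|Df|_0$ when $f$ has mean
zero. As $|Df|_0^2\leq\langle L_\varepsilon f,f\rangle$, such functions
satisfy, uniformly in $\varepsilon\geq0$,
\begin{equation}\label{eq:poinc}
  \|f\|\lesssim\|L_\varepsilon f\| .
\end{equation}

Let $u$ be smooth of mean zero. For $\varepsilon>0$, the operator
$L_\varepsilon$ is elliptic and self-adjoint, and its kernel consists of the
constants. So $L_\varepsilon f_\varepsilon=u$ has a smooth solution of mean
zero. By \eqref{eq:sub} and \eqref{eq:poinc}, the $f_\varepsilon$ are bounded
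in every Sobolev space. As $\varepsilon\to0$, a subsequence converges in
$C^\infty$ to a solution of $Lf=u$ of mean zero, which is unique by
\eqref{eq:poinc}. This proves Proposition~\ref{prop:green}. For $k\geq1$, the
same two inequalities give
\begin{equation}\label{eq:first}
  |Gu|_k+|DGu|_k\leq C_k|u|_{k-1/2},
\end{equation}
which contains the first estimate of Proposition~\ref{prop:est}.

\subsection{Second derivatives}

Put $S^2=\sum_{j,l}\|D_lD_jf\|^2$. By \eqref{eq:L},
\[
  S^2=\sum_j\langle LD_jf,D_jf\rangle
  =\|Lf\|^2+\sum_j\langle[L,D_j]f,D_jf\rangle .
\]
The commutator $[L,D_j]=\sum_l\big(D_l^*[D_l,D_j]+[D_l^*,D_j]D_l\big)$ can be
written as $\sum_lD_l^*A_{jl}+A_j$, where $A_{jl}$ and $A_j$ are differential
operators of order at most one. Integration by parts gives
$S^2\leq\|Lf\|^2+C|f|_1(S+|f|_1)$. By \eqref{eq:sub} with $s=\frac12$, we have
$|f|_1\leq C(\|Lf\|+\|f\|)$. Since the $D_j$ generate $\cD$, it follows that,
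for fixed $V,W\in\cD$,
\begin{equation}\label{eq:max}
  \|VWf\|\leq C\big(\|Lf\|+\|f\|\big).
\end{equation}

Finally let $B=\chi\,\partial^I$, with $|I|\leq k$, be one of the operators
defining $\|\cdot\|_k$. The identity
\[
  [B,VW]=[B,V]W+[B,W]V+[V,[B,W]]
\]
shows that $\|[B,VW]f\|\leq C_k(|Df|_k+|f|_k)$, and the same bound holds for
$[B,L]f$. Applying \eqref{eq:max} to $Bf$, we get
\[
  \|BVWf\|\leq C\|BLf\|+C_k\big(|Df|_k+|f|_k\big),
\]
where $C$ is the constant of \eqref{eq:max}. Take $f=Gu$, use
\eqref{eq:first}, and take the $\ell^2$ norm over all $B$. This is the second
estimate of Proposition~\ref{prop:est}, and the proof of Theorem~\ref{th:main}
is complete.\qed

\end{document}
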